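\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\SW}{\mathsf{SW}}

\begin{document}

\title{Heavy-tailed Baxter permutations and stable Baxter permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

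\begin{abstract}
We study random Baxter permutations which are weighted through the faces of the associated bipolar oriented planar map. We show that if the face weights are in the domain of normal attraction of an $\alpha$-stable law, $\alpha\in(1,2)$, then the permutations converge to a new random permuton, built from a two-dimensional stable process with simultaneous jumps. This is a stable counterpart of the Baxter permuton. We also show that it determines the stable process and contains every pattern. As a consequence, the contour functions of the four trees of the map and of the four trees of its dual converge jointly. The former are of order $n^{1/\alpha}$. The latter are of order $n^{1-1/\alpha}$ and converge to stable height processes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.2cm}

\section{Introduction}

\subsection{Overview and setting}

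A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. A permutation defines a permuton by spreading mass evenly over the squares of its rescaled diagram, and weak convergence of these measures is the standard notion of scaling limit for permutations (see the survey \cite{bfw}). A permutation $\sigma$ is \emph{Baxter} if there are no $i<j<k$ with $\sigma(j+1)<\sigma(i)<\sigma(k)<\sigma(j)$ or $\sigma(j)<\sigma(k)<\sigma(i)<\sigma(j+1)$.

Baxter permutations are in bijection with \emph{bipolar oriented planar maps} \cite{bbf}. These are acyclically oriented planar maps with one source and one sink, both on the outer face. Draw such a map with its edges pointing north. Following the westmost or eastmost outgoing edge from each vertex gives the $\NW$ and $\NE$ trees, and doing the same with incoming edges gives the $\SW$ and $\SE$ trees. One Peano curve runs between the $\NW$ and $\SE$ trees, and a second runs between the $\NE$ and $\SW$ trees. The Baxter permutation compares the orders in which the two curves visit the edges.

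Kenyon, Miller, Sheffield and Wilson \cite{kmsw} encoded the first pair of trees by a lattice path and proved that it has a Brownian limit when the faces are small. They conjectured that it converges jointly with the path of the dual map, which follows the second Peano curve. This was proved for infinite triangulations by Gwynne, Holden and Sun \cite{ghs}, and for uniform bipolar oriented maps by Borga and Maazoun \cite{bm}. The latter work also showed that uniform Baxter permutations converge to the \emph{Baxter permuton}. Borga \cite{bskew,bstrong} placed this limit in the family of \emph{skew Brownian permutons}, which contains the limits of several other models. Every member of this family is driven by a Brownian excursion.

Kavvadias and Miller \cite{km} found a way out of the Brownian class. If the face degrees are heavy-tailed, each large face survives in the limit as a simultaneous jump of the two coordinates of the path, which then converges to an $\alpha$-stable process. Their work concerns the first pair of trees and the local limit of the map. It does not address the second Peano curve, and so two questions arise. Is there a stable counterpart of the Baxter permuton? Does the joint convergence conjectured in \cite{kmsw} persist when the faces are large? Neither follows from convergence of the path, because the permutation is not a continuous function of it. In the Brownian case this is overcome using imaginary geometry \cite{ghs} or pathwise uniqueness for a perturbed Tanaka equation \cite{bm,bskew}.

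In this work we answer both questions affirmatively, for every $\alpha\in(1,2)$ and for weights which may depend on the two side lengths of a face separately. We use the simultaneous jumps of \cite{km} to construct the second Peano order. The main point is that, at macroscopic scales, the branches of the $\NE$ tree are determined by the large faces alone.

We remark that stable laws appear in the theory of permutons in one other setting. The stable permutons of \cite{bbfgmp} come from substitution-closed classes and are built from a single decorated stable tree. We also mention \cite{lgm} and \cite{bc} for unoriented maps with large faces and for their duals.

\subsection{Main results}

We first describe the model. Let $G$ be a bipolar oriented planar map with $n+1$ edges. An inner face has \emph{type} $(i,j)$ if its western side has $i+1$ edges and its eastern side has $j+1$ edges. List the edges as $e_0,\dots,e_n$ along the first Peano curve. Let $\sigma(k)\in\{0,\dots,n\}$ be the rank of $e_k$ along the second. Let $X_k$ be the height of the lower endpoint of $e_k$ in the $\SE$ tree, and let $Y_k$ be the height of its upper endpoint in the $\NW$ tree. The path $(X,Y)$ makes a step $(1,-1)$ for each vertex other than the source and sink, and a step $(-i,j)$ for each inner face of type $(i,j)$. These steps correspond to the ascents and the descents of $\sigma$, respectively.

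Fix $\alpha\in(1,2)$ and a non-zero finite measure $\varsigma$ on $(0,1)$. Let $\nu$ be the image of $r^{-1-\alpha}dr\,\varsigma(dv)$ under $(r,v)\mapsto(vr,(1-v)r)$. Let $\xi$ be a random step which equals $(1,-1)$ with probability $p_e$ and $(-i,j)$ with probability $p_{i,j}$, for $i,j\ge0$. Set $(I,J)=(0,0)$ in the first case and $(I,J)=(i,j)$ in the second. With $a_n=n^{1/\alpha}$, we assume throughout that
\begin{equation}\label{eq:assume}
\E[\xi]=0\qquad\text{and}\qquad n\,\p[a_n^{-1}(I,J)\in B]\to\nu(B)
\end{equation}
for each Borel set $B$ at positive distance from $0$ with $\nu(\partial B)=0$. The weights of \cite{km} are $p_{i,j}=C(i+j+2)^{-\alpha-2}$, and for these $\varsigma$ is a multiple of Lebesgue measure.

Sample $G_n$ among all bipolar oriented planar maps with $n+1$ edges, with probability proportional to
\[
p_e^{\#\{\text{vertices}\}}\prod_{i,j\ge0}p_{i,j}^{\#\{\text{inner faces of type }(i,j)\}}.
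\]
This is a Gibbs measure on the Baxter permutations of size $n+1$. Let $\sigma_n$ be the permutation of $G_n$, let $\mu_n$ be its permuton, and let $W_n(t)=a_n^{-1}(X_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor})$ for $t\in[0,1]$. Spaces of paths carry the Skorokhod topology.

Next we explain how a path gives rise to a permuton.

\begin{definition}\label{def:flow}
Let $w=(x,y)$ be a c\`adl\`ag path whose jumps lie in $(-\infty,0)\times(0,\infty)$. For a jump time $t$, let $T(t)=\inf\{s>t:y_s\le y_{t-}\}$. Given a time $u$ and $\epsilon>0$, set $s_0=u$ and
\[
t_m=\inf\Big\{t>s_m:\ \Delta y_t>\epsilon,\ x_t<\inf_{[s_m,t)}x\Big\},\qquad s_{m+1}=T(t_m).
\]
Define
\[
\cZ^{u,\epsilon}_t=\begin{cases}\inf_{[s_m,t]}x-x_t,&t\in[s_m,t_m),\\ y_t-y_{t_m-},&t\in[t_m,s_{m+1}),\end{cases}
\qquad\text{and}\qquad \cZ^u_t=\sup_{k\in\N}\cZ^{u,1/k}_t .
\]
We call $[s_m,t_m)$ the negative phases and $[t_m,s_{m+1})$ the positive phases of $\cZ^{u,\epsilon}$. If $w$ is defined on $[0,1]$, we set
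\[
\phi_w(u)=\Leb\{s\in[0,u):\cZ^s_u\le0\}+\Leb\{t\in(u,1]:\cZ^u_t>0\}.
\]
\end{definition}

Our first result is the convergence of the permutations.

\begin{theorem}\label{thm:permuton}
The pair $(W_n,\mu_n)$ converges in law to a pair $(\wh W,\mu)$ whose law depends only on $\nu$. The process $\wh W=(\wh\cX,\wh\cY)$ is the conditioned $\alpha$-stable process of Proposition~\ref{prop:path}. The permuton $\mu$ is the image of Lebesgue measure under $u\mapsto(u,\phi(u))$, where $\phi=\phi_{\wh W}$.
\end{theorem}

We call $\mu$ the \emph{stable Baxter permuton}. To state its properties, let
\[
\psi(\lambda,\lambda')=\int\big(e^{-\lambda x-\lambda'y}-1+\lambda x+\lambda'y\big)\,\nu(dx,dy).
\]
Define $\lambda_1,\lambda_2>0$ by $\psi(\lambda_1,0)=\psi(0,\lambda_2)=1$, and set
\begin{equation}\label{eq:theta}
\Theta=\int(1-e^{-\lambda_1x})(1-e^{-\lambda_2y})\,\nu(dx,dy)=\psi(\lambda_1,\lambda_2)-2.
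\end{equation}

\begin{theorem}\label{thm:properties}
The stable Baxter permuton has the following properties.
\begin{enumerate}[(i)]
\item $\wh W$ is a.s.\ determined by $\mu$. The laws of $\mu$ for different values of $\alpha$ are mutually singular.
\item Almost surely, every permutation has positive density as a pattern of $\mu$.
\item As $h\to0$, we have in probability that
\[
h^{-1}\Leb\big\{(u,t)\in[0,1]^2:\ u<t<u+h,\ \phi(t)<\phi(u)\big\}\to\frac{\Theta}{1+\Theta}.
\]
If $\varsigma$ is a multiple of Lebesgue measure, the limit is $1-1/\alpha$.
\end{enumerate}
\end{theorem}

For skew Brownian permutons, the analogues of (i) and (ii) are proved in \cite{bg} and \cite{bhsy}, using Liouville quantum gravity. Remark~\ref{rem:singular} explains why $\mu$ is not itself a skew Brownian permuton.

Our last result concerns the trees. The dual of $G_n$, oriented from west to east, is a bipolar oriented map with heavy-tailed vertex degrees. Let $H_k$ be the number of inner faces on the dual path which heads west from $e_k$ and leaves each face by its northmost western edge. Let $K_k$ be the same count for the dual path which heads east and uses southmost eastern edges. These are the contour functions of two of the four trees of the dual. Set $D_n(t)=n^{1/\alpha-1}(H_{\lfloor nt\rfloor},K_{\lfloor nt\rfloor})$. Define $W_n'$ and $D_n'$ in the same way as $W_n$ and $D_n$, but for the mirror image of $G_n$. They describe the remaining four trees along the second Peano curve.

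\begin{theorem}\label{thm:trees}
The tuple $(\mu_n,W_n,W_n',D_n,D_n')$ converges in law to a tuple $(\mu,\wh W,\wh W',D,D')$. Each of $\mu$, $\wh W$ and $\wh W'$ a.s.\ determines the whole tuple. The process $\wh W'$ has the law of $\wh W$ with the two coordinates of $\nu$ exchanged. The process $D$ is continuous, and its coordinates are the height processes of $\wh\cY$ read forwards and of $\wh\cX$ read backwards. The same holds for $D'$ and $\wh W'$.
\end{theorem}

Let us point out two things that we do not prove. First, the boundary lengths of $G_n$ are free, whereas they are prescribed in \cite{km}, and we do not treat prescribed lengths. Second, for the weights of \cite{km} the stable process encodes an $\mathrm{SLE}_\kappa(\kappa-4)$ on a Liouville quantum gravity surface, with $\kappa=4/(\alpha+1)$ \cite{km2}. We do not identify $\wh W'$ with a second curve on that surface.

\subsection{Outline}

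Section~\ref{sec:prelim} expresses the permutation in terms of the lattice path and records some facts about the unconditioned walk. Section~\ref{sec:path} deals with the conditioning. Theorems~\ref{thm:permuton}, \ref{thm:properties} and~\ref{thm:trees} are proved in Sections~\ref{sec:permuton}, \ref{sec:properties} and~\ref{sec:trees}, respectively.

\section{Baxter permutations and lattice paths}\label{sec:prelim}

\subsection{From lattice paths to Baxter permutations}

We will use the bijection of \cite{kmsw} in the following form.

\begin{theorem}\label{thm:kmsw}
The map $G\mapsto(X,Y)$ is a bijection from bipolar oriented planar maps with $n+1$ edges to paths of $n$ steps in the non-negative quadrant which have $X_0=Y_n=0$ and steps of the form $(1,-1)$ or $(-i,j)$, $i,j\ge0$.
\end{theorem}

The bijection sweeps $G$ from west to east by directed paths $\Gamma_k$ from the source to the sink. The path $\Gamma_k$ has $X_k$ edges below $e_k$ and $Y_k$ edges above it, and $\Gamma_0$ is the western boundary. At a step $(1,-1)$ we have $\Gamma_{k+1}=\Gamma_k$, and $e_{k+1}$ is the edge above $e_k$. At a step $(-i,j)$, the edge $e_k$ and the $i$ edges below it form the western side of a face. We obtain $\Gamma_{k+1}$ by replacing this side with the eastern side, whose lowest edge is $e_{k+1}$.

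Two distinct edges lie either on a common directed path of $G$ or on a common directed path of the dual, and not both \cite{tp}. The first Peano curve visits edges from south to north and from west to east. The second visits them from south to north and from east to west. Hence, for $k<l$, we have $\sigma(k)<\sigma(l)$ if and only if a directed path leads from $e_k$ to $e_l$ (see also \cite{bbf}).

For each $k$, define the \emph{flow} $(Z^k_l)_{l\ge k}$ by $Z^k_k=0$ and the following rule. A step $(1,-1)$ sends the current value $z$ to $z-1$. A step $(-i,j)$ sends it to
\begin{equation}\label{eq:rule}
\begin{cases}z+i,&z<-i,\\ j,&-i\le z\le-1,\\ z+j,&z\ge0.\end{cases}
\end{equation}
This is the coalescent-walk process of \cite{bm}, and a similar process appears in \cite{ghs}. The next lemma is due to \cite{bm}. We include a proof in order to fix conventions.

\begin{lemma}\label{lem:order}
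For $k<l$, we have $\sigma(k)>\sigma(l)$ if and only if $Z^k_l\ge0$.
\end{lemma}

\begin{proof}
Number the vertices of $\Gamma_l$ upwards, so that $e_l$ joins $-1$ to $0$. Call a vertex reachable if a directed path, possibly empty, leads to it from the upper endpoint of $e_k$. The reachable vertices of $\Gamma_l$ form a final segment of $\Gamma_l$. It therefore suffices to show that the lowest of them has number $Z^k_l$. This holds for $l=k$, and it is clearly preserved by a step $(1,-1)$.

Consider a step $(-i,j)$. The bottom of the face changes its number from $-i-1$ to $-1$, and the top changes its number from $0$ to $j$. This settles the case $Z^k_l<-i$. In the other two cases we must check that no inner vertex of the eastern side is reachable. Suppose that one is, and let $v$ be the last vertex of $\Gamma_l$ on a directed path from $e_k$ to it. By acyclicity, $v$ lies strictly below the top of the face. It has an outgoing edge strictly east of $\Gamma_l$, so it is not an inner vertex of the western side. Its number is thus at most $-i-1$, which contradicts $Z^k_l\ge-i$.
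\end{proof}

The sweep also identifies the dual trees. Let $l<k$ be the largest index with $Y_l\le Y_k$. The face to the west of $e_k$ is the one swept between times $l$ and $l+1$, and its northmost western edge is $e_l$. If there is no such $l$, then $e_k$ lies on the western boundary. Iterating gives
\begin{equation}\label{eq:height}
H_k=\#\Big\{0\le l<k:\ Y_l=\min_{l\le m\le k}Y_m\Big\}.
\end{equation}

We will use two symmetries. \emph{Reflection} exchanges east and west, and replaces $\sigma$ by $\sigma^{-1}$. \emph{Rotation} by $\pi$, with the edges reversed, replaces $(X_k,Y_k)$ by $(Y_{n-k},X_{n-k})$, $\sigma(k)$ by $n-\sigma(n-k)$, and $H_k$ by $K_{n-k}$. Each of them turns the model with weights $p_{i,j}$ into the \emph{transposed} model with weights $p_{j,i}$, which also satisfies~\eqref{eq:assume}.

\subsection{The unconditioned walk}

By the \emph{free walk} we mean the walk $(X,Y)$ started from $0$ with i.i.d.\ steps distributed as $\xi$. Constants $C$ may depend on the law of $\xi$. By~\eqref{eq:assume},
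\begin{equation}\label{eq:tail}
\p[I>x]+\p[J>x]\le Cx^{-\alpha}\quad\text{for all}\quad x>0.
\end{equation}
The rescaled free walk $a_n^{-1}(X_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor})$ converges in law to the centered $\alpha$-stable process $W=(\cX,\cY)$ which makes jumps $(-x,y)$ at rate $\nu(dx,dy)$. See \cite{rg} for the general statement and \cite{km} for the weights considered there. The two coordinates jump at the same times, and $\E[e^{\lambda\cX_t-\lambda'\cY_t}]=e^{t\psi(\lambda,\lambda')}$. We refer to \cite{bertoin} for standard properties of stable processes.

For $q\in(0,1)$, let $f=f(q)$ be the generating function of the hitting time of $1$ by $X$. Let $g=g(q)$ be that of the hitting time of $-1$ by $Y$. Since $X$ moves up and $Y$ moves down by unit steps, the hitting times of $x$ and $-x$ have generating functions $f^x$ and $g^x$. The hitting time of $1$ by $\cX$ has Laplace transform $e^{-\lambda_1}$ at $1$, and similarly for $\cY$ with $\lambda_2$. Convergence of the hitting times therefore gives
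\begin{equation}\label{eq:fg}
1-f(q)\sim\lambda_1(1-q)^{1/\alpha},\qquad 1-g(q)\sim\lambda_2(1-q)^{1/\alpha}\qquad\text{as}\quad q\uparrow1.
\end{equation}

Let $A_m=\{X_k\ge0\text{ for }k\le m\}$ and $B_m=\{Y_k\ge Y_m\text{ for }k\le m\}$. Take a path in $A_m\cap\{X_m=x\}$, reverse the order of its steps, and append a step $(1,-1)$. This is a bijection onto the paths for which $X$ first hits $x+1$ at time $m+1$. Hence
\begin{equation}\label{eq:green}
\sum_{m\ge0}q^m\,\p[A_m,\ X_m=x]=\frac{f^{x+1}}{q\,p_e}\quad\text{for}\quad x\ge0.
\end{equation}
We sum over $x$ and apply~\eqref{eq:fg} and the Tauberian theorem for monotone sequences. Using rotation for $B_m$, we find $c,c'>0$ such that
\begin{equation}\label{eq:persist}
\p[A_m]\sim c\,m^{1/\alpha-1}\qquad\text{and}\qquad\p[B_m]\sim c'\,m^{1/\alpha-1}.
\end{equation}

\begin{lemma}\label{lem:drift}
Let $h,\eta,M>0$. With positive probability, $\cX_h>M$, $\cY_h<-M$, and
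\[
\cX_t-\cX_s>-\eta,\qquad\cY_t-\cY_s<\eta\qquad\text{for all}\quad0\le s\le t\le h.
\]
\end{lemma}

\begin{proof}
With positive probability, $W$ has no jump $(-x,y)$ with $x+y>\delta$ before time $h$. Given this, $W_t$ is the sum of a drift $t\delta^{1-\alpha}(c_1,-c_2)$, with $c_1,c_2>0$, and a martingale of variance $O(t\delta^{2-\alpha})$. We conclude by taking $\delta$ small and using Doob's inequality.
\end{proof}

\section{Scaling limit of the conditioned path}\label{sec:path}

By Theorem~\ref{thm:kmsw}, the steps of the path of $G_n$ are those of the free walk conditioned on $E_n=A_n\cap B_n$. As in \cite[Section~4]{km}, we bound the cost of the conditioning by cutting the path into three parts. A subexponential bound is enough for the local limit considered there, while we need a bound which is sharp up to a constant.

\begin{proposition}\label{prop:path}
The processes $W_n$ converge in law to a process $\wh W=(\wh\cX,\wh\cY)$ whose law depends only on $\nu$. Almost surely, $\wh W$ is continuous at $0$ and $1$, $\wh\cX_0=\wh\cY_1=0$, and $\inf_{[0,t]}\wh\cY>0$ for each $t<1$. For each $\delta\in(0,1/3]$ there is $C_\delta<\infty$ such that the following hold with $m=\lfloor\delta n\rfloor$.
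\begin{enumerate}[(i)]
\item Given $E_n$, the law of the first $n-m$ steps is at most $C_\delta\p[\,\cdot\,|A_{n-m}]$. The law of the last $n-m$ steps is at most $C_\delta\p[\,\cdot\,|B_{n-m}]$.
\item Given $E_n$, the law of the steps between times $m$ and $n-m$ is at most $C_\delta$ times their unconditioned law. The law of the increments of $\wh W$ on $[\delta,1-\delta]$ is at most $C_\delta$ times that for $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Step 1 we condition on one coordinate, using an argument of Bolthausen \cite{bolt} (see \cite{doney} for the stable case). In Step 2 we combine the two conditionings, and in Step 3 we prove the bounds.

\emph{Step 1.} Let $r=\lfloor n/3\rfloor$, and let $\tau_n$ be the first $k$ such that $X_{k+l}\ge X_k$ for all $l\le r$. The pieces of the free walk between consecutive strict minima of $X$ are i.i.d., and $\tau_n$ begins the first piece of duration greater than $r$. The $r$ steps after $\tau_n$ therefore have law $\p[\,\cdot\,|A_r]$.

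Let $\tau$ be the start of the first excursion of $\cX$ above its running infimum which has length greater than $1/3$. Almost surely, no excursion has length exactly $1/3$, and $W$ is continuous at $\tau$ and at $\tau+1/3$. Moreover, for small $\eta>0$ the infimum of $\cX$ on $[0,\tau+1/3+\eta]$ is attained only at $\tau$, also when left limits are included.

Couple the rescaled free walks so that they converge a.s.\ to $W$. If $s$ is a limit point of $\tau_n/n$, then the running infimum of $\cX$ is constant on $(s,s+1/3)$, so $s\ge\tau$. On the other hand, a minimum point of $X$ on $[0,n(\tau+1/3+\eta)]$ equals $n\tau+o(n)$, and for large $n$ it is an upper bound for $\tau_n$. Thus $\tau_n/n\to\tau$. It follows that the rescaled walk under $\p[\,\cdot\,|A_r]$ converges to $W^+=(W_{\tau+t}-W_\tau)_{t\le1/3}$. By rotation, the rescaled walk under $\p[\,\cdot\,|B_r]$ converges to a process $W^-$, which is the rotation of $W^+$ for the transposed model.

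\emph{Step 2.} Condition the first $r$ steps on $A_r$ and the last $r$ steps on $B_r$. The rescaled walk then converges to the concatenation $(x,y)$ of three independent processes, namely $W^+$, a copy of $W|_{[0,1/3]}$, and $W^-$. The remaining requirement in $E_n$ corresponds to the event
\[
E=\Big\{\inf_{[1/3,1]}x>0,\quad\inf_{[0,2/3]}y>y_1\Big\}.
\]
The endpoint and the extrema of a stable process have atomless laws. Applying this to the middle piece and to its time reversal, we see that equality has probability $0$ in both conditions. Also $\p[E]>0$. Indeed, $x_{1/3}>0$ and $y_{2/3}>y_1$ a.s., so we can condition on the outer pieces and apply Lemma~\ref{lem:drift} to the middle one. Therefore
\begin{equation}\label{eq:cost}
\p[E_n]\sim\p[E]\,\p[A_r]\,\p[B_r].
\end{equation}
Moreover, $W_n$ converges in law to the process $\wh W$ given by $(x,y-y_1)$ conditioned on $E$. The stated path properties follow from this description.

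\emph{Step 3.} If $F$ depends only on the steps between times $m$ and $n-m$, then $\p[F\cap E_n]\le\p[A_m]\p[F]\p[B_m]$. If $F$ depends only on the first $n-m$ steps, then $\p[F\cap E_n]\le\p[F\cap A_{n-m}]\p[B_m]$. A similar bound holds for the last $n-m$ steps. The discrete assertions now follow from~\eqref{eq:persist} and~\eqref{eq:cost}. The assertion for $\wh W$ follows by weak convergence.
\end{proof}

\section{Permuton convergence}\label{sec:permuton}

Let us describe the strategy for proving Theorem~\ref{thm:permuton}. We replace $Z^k$ by a flow which ignores the small faces. The new flow is asymptotically a continuous function of the path, and it lies below $Z^k$. Because the two flows are ordered, it is enough to compare their one-point laws, and these can be computed exactly at a geometric time. The principle that ordered processes with the same law coincide is familiar from proofs of pathwise uniqueness, for example \cite{legall}.

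\subsection{Truncated flows}

For $b\ge-1$, define $(Z^{k,b}_l)_{l\ge k}$ in the same way as $Z^k$, with two changes. It starts from $-1$, and in the middle case of~\eqref{eq:rule} it moves to $-1$ instead of $j$ whenever $j\le b$. Each update is non-decreasing in $z$ and non-increasing in $b$. Hence
\begin{equation}\label{eq:mono}
Z^{k,b'}_l\le Z^{k,b}_l\le Z^k_l\quad\text{for}\quad b\le b'.
\end{equation}

\begin{lemma}\label{lem:exact}
Let $N$ be independent of the free walk, with $\p[N=m]=(1-q)q^m$ for $m\ge0$. Set
\[
\theta(b)=\frac{q}{1-q}\,\E\big[(1-f^I)(1-g^{J+1})\one_{J>b}\big].
\]
Then for integers $x\ge0$ we have
\[
\p[Z^{0,b}_N=-1-x]=\frac{(1-f)f^x}{1+\theta(b)},\qquad\p[Z^0_N<0]=\frac{g}{1+\theta(-1)}.
\]
Let $b'\ge b$. The probability that $N$ lies in a run of non-negative values of $Z^{0,b}$ which began with a step having $J\le b'$ is at most $\theta(b)-\theta(b')$.
\end{lemma}

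\begin{proof}
The process $Z^{0,b}$ consists of i.i.d.\ cycles. In the first cycle it equals $-1-X_m$ until the first time $\zeta$ that $X$ is negative. Let $(-i,j)$ be the step which arrives at time $\zeta$. If $j\le b$, the next cycle starts at $\zeta'=\zeta$. Otherwise the process is non-negative until the time $\zeta'$ at which $Y$ has decreased by $j+1$ from $Y_\zeta$, and the next cycle starts then.

By~\eqref{eq:green}, we have
\[
U:=\E\Big[\sum_{m<\zeta}q^m\Big]=\frac{f}{q\,p_e(1-f)},
\]
and the times with $X_m=x$ contribute $(1-f)f^xU$ to this sum. Decomposing according to the value $x$ of $X_{\zeta-1}$ gives
\[
\E\Big[\sum_{\zeta\le m<\zeta'}q^m\Big]
=\sum_{x\ge0}(1-f)f^xU\sum_{i>x,\ j>b}q\,p_{i,j}\frac{1-g^{j+1}}{1-q}=U\theta(b).
\]
The steps with $j\le b'$ contribute $U(\theta(b)-\theta(b'))$. Adding the two displays gives $1-\E[q^{\zeta'}]=(1-q)U(1+\theta(b))$. Summing over the cycles now proves the assertions about $Z^{0,b}$.

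Finally, $Z^0$ equals $Y$ until $Y$ hits $-1$, which happens by time $N$ with probability $g$. From then on it evolves as a copy of $Z^{0,-1}$.
\end{proof}

From now on we take $q=1-1/n$ and write $\theta_n$ for $\theta$.

\begin{proposition}\label{prop:approx}
For the free walk, $n\ge2$ and $a_n^{-1}\le\epsilon\le1$, we have
\[
\sum_{m=0}^n\p\big[Z^{0,\epsilon a_n}_m<0\le Z^0_m\big]\le C\epsilon^{1-\alpha/2}\,n .
\]
\end{proposition}

\begin{proof}
We have $\p[N=m]\ge1/(4n)$ for $m\le n$. By~\eqref{eq:mono} and Lemma~\ref{lem:exact}, the sum is at most $4n$ times
\[
\frac1{1+\theta_n(\epsilon a_n)}-\frac g{1+\theta_n(-1)}\le(1-g)+\theta_n(-1)-\theta_n(\epsilon a_n).
\]
By~\eqref{eq:fg}, both $1-f$ and $1-g$ are at most $C/a_n\le C\epsilon$. The Cauchy--Schwarz inequality then gives
\[
\theta_n(-1)-\theta_n(\epsilon a_n)\le\frac{Cn}{a_n^2}\,\E\big[(I\wedge a_n)^2\big]^{1/2}\,\E\big[(J+1)^2\one_{J\le\epsilon a_n}\big]^{1/2}.
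\]
By~\eqref{eq:tail}, the two expectations are at most $Ca_n^{2-\alpha}$ and $C(\epsilon a_n)^{2-\alpha}$. The claim follows because $a_n^\alpha=n$.
\end{proof}

\subsection{The continuum flow}

In this subsection, the flows of Definition~\ref{def:flow} are those of the unconditioned process $W$.

\begin{lemma}\label{lem:cont}
Fix $\epsilon>0$ and $0\le u<t$. The increments of $W$ on $[u,t]$ a.s.\ have the following property. Take any sequence of lattice paths whose rescaled increments on $[u,t]$ converge to them. Then the times before $\lfloor nt\rfloor$ at which $Z^{\lfloor nu\rfloor,\epsilon a_n}$ enters or leaves $[0,\infty)$, divided by $n$, converge to the times in $(u,t)$ at which $\cZ^{u,\epsilon}$ changes phase. The rescaled steps by which it enters converge to the corresponding jumps. Moreover,
\[
a_n^{-1}Z^{\lfloor nu\rfloor,\epsilon a_n}_{\lfloor nt\rfloor}\to\cZ^{u,\epsilon}_t\qquad\text{and}\qquad
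\one\big\{Z^{\lfloor nu\rfloor,\epsilon a_n}_{\lfloor nt\rfloor}\ge0\big\}\to\one\{\cZ^{u,\epsilon}_t>0\}.
\]
\end{lemma}

\begin{proof}
Suppose that the truncated flow equals $-1$ at time $s$. It then equals $-1-X_l+\min_{[s,l]}X$ at time $l$, until the first step which has $J>\epsilon a_n$ and takes $X$ strictly below its minimum since time $s$. If this step arrives at time $r$, the flow next equals $Y_l-Y_{r-1}$, until it returns to $-1$. This is the discrete form of Definition~\ref{def:flow}.

Call a jump of $W$ large if $\Delta\cY>\epsilon$. There are finitely many large jumps in $[u,t]$. The marginals of $\nu$ and the first passage times of $\cY$ have no atoms. By the strong Markov property, the following therefore hold a.s.
\begin{itemize}
\item $W$ is continuous at $u$ and $t$, and no jump has $\Delta\cY=\epsilon$.
\item Let $r$ be the time of a large jump. Then $T(r)\ne t$, $W$ is continuous at $T(r)$, and $\cY$ goes strictly below $\cY_{r-}$ immediately after $T(r)$. Also $\inf_{[r,s]}\cY>\cY_{r-}$ for $s<T(r)$.
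\item If $r>s_m$ is the time of a large jump, then $\cX_r\ne\inf_{[s_m,r)}\cX$.
\end{itemize}
By the first property, the steps with $J>\epsilon a_n$ converge to the large jumps. Suppose that the discrete version of $s_m$ converges. The third property shows that, for large $n$, the same large jump ends the negative phase in the discrete and in the limit. The second then shows that the discrete version of $s_{m+1}$ converges. The lemma follows by induction on $m$.
\end{proof}

Fix $u$ and $\epsilon'<\epsilon$. By Lemma~\ref{lem:cont}, \eqref{eq:mono} and right continuity, we a.s.\ have $\cZ^{u,\epsilon}\le\cZ^{u,\epsilon'}$ at all times. Thus $\cZ^{u,\epsilon}$ a.s.\ increases to $\cZ^u$ along any given sequence $\epsilon\downarrow0$. In particular, $\cZ^u$ inherits the scaling property of $W$. Note also that $\cZ^u_t$ depends only on the increments of $W$ on $[u,t]$, and that $|\cZ^u_t|$ is at most the oscillation of $W$ on this interval.

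Let $\Theta_\epsilon$ be the integral in~\eqref{eq:theta} restricted to $y>\epsilon$. Then $\Theta_\epsilon\uparrow\Theta\in(0,\infty)$ as $\epsilon\downarrow0$.

\begin{lemma}\label{lem:sign}
For $u<t$, we have
\[
\p[\cZ^u_t<0]=\frac1{1+\Theta},\qquad\p[\cZ^u_t>0]=\frac\Theta{1+\Theta},\qquad\p[\cZ^u_t=0]=0.
\]
Let $\mathbf e$ be an independent exponential variable of mean $1$, and let $\epsilon<\eta$. The probability that $u+\mathbf e$ lies in a positive phase of $\cZ^{u,\epsilon}$ which began with a jump $\Delta\cY\le\eta$ is at most $\Theta-\Theta_\eta$.
\end{lemma}

\begin{proof}
We may take $u=0$. By~\eqref{eq:assume} and~\eqref{eq:fg}, we have $\theta_n(\epsilon a_n)\to\Theta_\epsilon$. Also $N/n$ converges in law to $\mathbf e$. Lemmas~\ref{lem:exact} and~\ref{lem:cont} give the last assertion. For $z>0$, they also give
\[
\p[\cZ^{0,\epsilon}_{\mathbf e}\le-z]=\frac{e^{-\lambda_1z}}{1+\Theta_\epsilon}\qquad\text{and}\qquad\p[\cZ^{0,\epsilon}_{\mathbf e}>0]=\frac{\Theta_\epsilon}{1+\Theta_\epsilon}.
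\]
We let $\epsilon\downarrow0$ and then $z\downarrow0$. By scaling, $\mathbf e$ can be replaced by a fixed time.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:permuton}]
By Proposition~\ref{prop:path}, we may assume that $W_n\to\wh W$ a.s. In this proof the continuum flows are those of $\wh W$. On the triangle $\{0<u<t<1\}$, set
\begin{align*}
R_n(u,t)&=\one\big\{Z^{\lfloor nu\rfloor}_{\lfloor nt\rfloor}\ge0\big\},&
R_n^\epsilon(u,t)&=\one\big\{Z^{\lfloor nu\rfloor,\epsilon a_n}_{\lfloor nt\rfloor}\ge0\big\},\\
R(u,t)&=\one\{\cZ^u_t>0\},&
R^\epsilon(u,t)&=\one\{\cZ^{u,\epsilon}_t>0\}.
\end{align*}
Write $\|\cdot\|$ for the norm in $L^1(\p\otimes\Leb)$. By Proposition~\ref{prop:path}(ii), any almost sure property of the increments of $W$ on a compact subinterval of $(0,1)$ also holds for $\wh W$. Lemma~\ref{lem:cont} and bounded convergence thus give $\|R^\epsilon_n-R^\epsilon\|\to0$ as $n\to\infty$. Monotonicity gives $\|R^\epsilon-R\|\to0$ as $\epsilon\to0$.

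We apply Propositions~\ref{prop:path}(ii) and~\ref{prop:approx} to the pairs with $\delta\le u<t\le1-\delta$. This yields
\[
\limsup_{n\to\infty}\|R_n-R_n^\epsilon\|\le2\delta+CC_\delta\,\epsilon^{1-\alpha/2}.
\]
Letting $\epsilon\to0$ and then $\delta\to0$, we conclude that $\|R_n-R\|\to0$.

The rank $\sigma_n(k)$ is the number of $l$ with $\sigma_n(l)<\sigma_n(k)$. By Lemma~\ref{lem:order}, we therefore have
\[
\phi_n(u):=\frac{\sigma_n(\lfloor nu\rfloor)}n=\int_0^u\big(1-R_n(s,u)\big)\,ds+\int_u^1R_n(u,t)\,dt+O(1/n).
\]
Hence $\phi_n\to\phi$ in $L^1(\p\otimes\Leb)$. For each continuous $F\colon[0,1]^2\to\R$, it follows that $\int F\,d\mu_n\to\int_0^1F(u,\phi(u))\,du$ in probability. This proves the theorem.
\end{proof}

Since $\mu$ is a limit of permutons, $\phi$ preserves Lebesgue measure. In particular $\phi(u)\ne\phi(t)$ for a.e.\ $(u,t)$. We can thus pass to the limit in Lemma~\ref{lem:order}, and we find that a.s.
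\begin{equation}\label{eq:inv}
\phi(t)<\phi(u)\quad\Longleftrightarrow\quad\cZ^u_t>0\qquad\text{for a.e.}\quad u<t.
\end{equation}

\section{Properties of the stable Baxter permuton}\label{sec:properties}

\subsection{Recovering the path}

We will show that the faces can be read off from the inversions of $\mu$. We first work with $W$. Write $\cZ^u_{t-}=\sup_k\cZ^{u,1/k}_{t-}$, and call a jump time $t>u$ \emph{active} for $u$ if $\Delta\cX_t<\cZ^u_{t-}<0$.

\begin{lemma}\label{lem:active}
The following hold for $W$.
\begin{enumerate}[(i)]
\item Fix $u<s$. Almost surely, if $\cZ^u_s>0$ then $s\in(t,T(t))$ for some $t$ which is active for $u$.
\item Fix $u$. Almost surely, for each $t$ which is active for $u$, we have $\cZ^u\le0$ on a left neighborhood of $t$, $\cZ^u=\cY-\cY_{t-}$ on $[t,T(t))$, and $\cZ^u=\cZ^{T(t)}$ on $[T(t),\infty)$. Moreover, $\{\cZ^u<0\}$ has positive measure in each right neighborhood of $T(t)$.
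\item Almost surely, each jump time $t$ is active for a set of $u$ which has positive measure in each left neighborhood of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, $\epsilon$ ranges over $\{1/k:k\in\N\}$. The process $t\mapsto\cZ^u_{t-}$ is predictable, and by Lemma~\ref{lem:sign} it is non-zero for a.e.\ $t$. By the compensation formula, it is a.s.\ non-zero at every jump time. A positive phase of $\cZ^{u,\epsilon}$ begins at $t$ exactly when $\Delta\cY_t>\epsilon$ and $\Delta\cX_t<\cZ^{u,\epsilon}_{t-}\le0$. An active time therefore begins a positive phase for all small $\epsilon$. Any other jump time does so for only finitely many $\epsilon$.

(i) Suppose that $\cZ^u_s>0$ and that $s$ lies in no interval $[t,T(t))$ with $t$ active. For all small $\epsilon$, the time $s$ lies in a positive phase of $\cZ^{u,\epsilon}$. Fix $\eta>0$. Only finitely many jumps in $[u,s]$ have $\Delta\cY>\eta$, so for all small $\epsilon$ this phase begins with a jump $\Delta\cY\le\eta$. For $s=u+\mathbf e$, Lemma~\ref{lem:sign} and Fatou's lemma bound the probability of this event by $\Theta-\Theta_\eta$. We let $\eta\to0$ and use scaling.

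(ii) Let $t$ be active and let $z=-\cZ^u_{t-}>0$. Choose $h>0$ so that $\cX$ oscillates by less than $z$ on $[t-h,t)$. For every $\epsilon$ we have $\cZ^{u,\epsilon}_{t-}\le-z$, so the negative phase in progress just before $t$ began before $t-h$. Hence $\cZ^u\le0$ on $[t-h,t)$. The next two assertions hold because $[t,T(t))$ is a positive phase for all small $\epsilon$.

By Lemma~\ref{lem:sign}, for each $h>0$ the set $\{\cZ^0<0\}$ has positive measure in $(0,h)$ with probability at least $1/(1+\Theta)$. These events decrease as $h\downarrow0$. By Blumenthal's zero-one law, they all hold a.s. We enumerate the jump times $t$ by stopping times and apply the strong Markov property at $T(t)$ to obtain the last assertion.

(iii) Fix $t>0$. The same zero-one argument, applied to $W$ reversed at $t$, shows that a.s.\ the set $\{u:\cZ^u_{t-}<0\}$ has positive measure in each left neighborhood of $t$. This property of $t$ is predictable, so by the compensation formula it a.s.\ holds at all jump times. Since $\cZ^u_{t-}\to0$ as $u\uparrow t$, we also have $\Delta\cX_t<\cZ^u_{t-}$ for $u$ close to $t$.
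\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:properties}(i)]
We first recover the intervals $(t,T(t))$, and then the path.

\emph{Step 1.} By Proposition~\ref{prop:path}, every jump time $t$ of $\wh W$ has $T(t)<1$, and Lemma~\ref{lem:active} holds for $\wh W$ on $(0,1)$. The permuton determines $\phi$ up to a null set. For a.e.\ $u$, it therefore determines the largest open set $O(u)\sub(u,1)$ on which $\phi<\phi(u)$ a.e.

By~\eqref{eq:inv} and Lemma~\ref{lem:active}(ii), for a.e.\ $u$ each interval $(t,T(t))$ with $t$ active for $u$ is a connected component of $O(u)$. By Lemma~\ref{lem:active}(i), these intervals cover almost all of $O(u)$, so there are no other components. By Lemma~\ref{lem:active}(iii), the family
\[
\mathcal I=\{(t,T(t)):t\text{ is a jump time of }\wh W\}
\]
consists exactly of the intervals which are components of $O(u)$ for a set of $u$ of positive measure. Thus $\mu$ determines $\mathcal I$, by a rule which does not involve $\nu$.

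\emph{Step 2.} Fix a rational $s\in(0,1)$, and consider the excursions of $\wh\cY$ above its running infimum from time $s$. We claim that their open time intervals are the components of $\bigcup_{t>s}(t,T(t))$. Each $(t,T(t))$ clearly lies in an excursion interval. For the converse we use the identity
\begin{equation}\label{eq:mass}
\wh\cY_{s'}-\inf_{[s,s']}\wh\cY=\sum_{s<t\le s'}\Big(\inf_{[t,s']}\wh\cY-\wh\cY_{t-}\Big)^+ .
\end{equation}
It holds a.s.\ for fixed $s'$ for a spectrally positive stable process \cite[Chapter~1]{dlg}, and hence for $\wh\cY$ and all rational $s'\in(s,1)$.

Let $r$ lie in an excursion interval, and choose rationals $r'<r<s'$ in the same interval. By~\eqref{eq:mass}, the disjoint intervals $(\wh\cY_{t-},\inf_{[t,s']}\wh\cY)$ cover almost all of $(\inf_{[s,s']}\wh\cY,\wh\cY_{s'})$. Since $\inf_{[s,s']}\wh\cY<\inf_{[r',s']}\wh\cY$, one of these intervals is non-empty and has $\wh\cY_{t-}<\inf_{[r',s']}\wh\cY$. For this $t$ we have $t\le r'$ and $T(t)>s'$. This proves the claim.

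Let $M_\eta$ be the number of excursion intervals which are contained in $(s,s')$ and have length greater than $\eta$. The first passage times of $\cY$ form a subordinator with Laplace exponent $q\mapsto\lambda_2q^{1/\alpha}$. The law of large numbers for its jumps gives a.s.
\[
\lim_{\eta\to0}\eta^{1/\alpha}M_\eta=\frac{\lambda_2}{\Gamma(1-1/\alpha)}\Big(\wh\cY_s-\inf_{[s,s']}\wh\cY\Big)>0.
\]
The growth exponent of $M_\eta$ recovers $\alpha$ from $\mu$, which proves the mutual singularity. Letting $s'\uparrow1$ recovers $\wh\cY_s$. Finally, rotation and the same argument for the transposed model recover $\wh\cX$.
\end{proof}

\begin{remark}\label{rem:singular}
By Lemma~\ref{lem:active}, there is a.s.\ a set of $u$ of positive measure for which $\phi-\phi(u)$ has an isolated change of sign after time $u$, up to null sets. For a skew Brownian permuton, this sign is constant on each excursion of a continuous process whose zeros are not isolated \cite{bskew}, so no such change occurs. The law of $\mu$ is therefore singular with respect to that of every skew Brownian permuton.
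\end{remark}

\subsection{Patterns and inversions}

\begin{proof}[Proof of Theorem~\ref{thm:properties}(ii)]
Fix a permutation $\pi$ of $\{1,\dots,k\}$. It is determined by the numbers $r_m=\#\{i<m:\pi(i)<\pi(m)\}$. Say that $u_1<\dots<u_k$ \emph{realize} $\pi$ if
\begin{equation}\label{eq:ranks}
\#\{i<m:\cZ^{u_i}_{u_m}<0\}=r_m
\end{equation}
for each $m\le k$. By~\eqref{eq:inv}, we must show that for $\wh W$ such tuples a.s.\ have positive Lebesgue measure. In Steps 1 and 2 we construct them for $W$ with positive probability. In Step 3 we apply a zero-one law.

\emph{Step 1.} Fix $u_1<\dots<u_m$. Call $s>u_m$ \emph{generic} if the values $\cZ^{u_i}_s$ are distinct and non-zero. Its \emph{index} is the number of negative values.

After a fixed generic time, the flows behave as follows, by Definition~\ref{def:flow} and Lemma~\ref{lem:active}. A negative flow has the increments of $-\cX$ for as long as these keep it away from $0$. If a jump would take it strictly above $0$, it moves to $\Delta\cY$. A positive flow has the increments of $\cY$ until the time $T$ at which it hits $0$, and it then continues as $\cZ^T$. In particular, all times in a right neighborhood are generic and have the same index.

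Let $s$ be fixed, and condition on the past at time $s$ on the event that $s$ is generic. We claim that for each $r\in\{0,\dots,m\}$, with positive probability some later rational time is generic with index $r$. It suffices to show that we can change the index by one in either direction.

To decrease it, we ask for a single jump which carries the largest negative value, and no other negative value, across $0$. We also ask that $W$ has very small oscillation before this jump and for a short time afterwards. This has positive probability. The values remain distinct, because all positive values increase by $\Delta\cY$.

To increase it, we use Lemma~\ref{lem:drift}. With positive probability, the smallest positive flow hits $0$ at a time $T$ up to which the negative flows have stayed away from $0$. By Lemma~\ref{lem:sign}, $\cZ^T_{T+h}<0$ has conditional probability $1/(1+\Theta)$ for every $h>0$. The oscillation of $W$ on $[T,T+h]$ tends to $0$ as $h\to0$. For small $h$, there is thus a positive chance that $T+h$ and the times just after it are generic with the larger index.

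\emph{Step 2.} Call $(u_1,\dots,u_m)$ \emph{good} if there is $s>u_m$ such that, with positive probability, $s$ is generic and the first $m$ conditions~\eqref{eq:ranks} hold. Every $u_1$ is good. Let $(u_1,\dots,u_m)$ be good, with $m<k$. By Step 1, we can choose $s$ so that on this event it also has index $r_{m+1}$. For small $h$, it then holds in addition with positive probability that the oscillation of $W$ on $[s,s+2h]$ is less than $\frac12\min_i|\cZ^{u_i}_s|$.

Take $u_{m+1}\in(s,s+h)$. On this event the next condition~\eqref{eq:ranks} holds. Moreover, $\cZ^{u_{m+1}}_{s+2h}$ is a.s.\ non-zero and is smaller in absolute value than the other flows. So $(u_1,\dots,u_{m+1})$ is good. By induction and Fubini's theorem, the tuples which realize $\pi$ have positive measure with positive probability.

\emph{Step 3.} Let $F_h$ be the event that the tuples in $(1/2,1/2+h)$ which realize $\pi$ have positive measure. By scaling, $\p[F_h]$ does not depend on $h$, and by Step 2 it is positive. The events $F_h$ decrease as $h\downarrow0$, so Blumenthal's zero-one law gives $\p[F_h]=1$. By Proposition~\ref{prop:path}(ii), $F_{1/4}$ also holds a.s.\ for $\wh W$.
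\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:properties}(iii)]
Fix $\delta\in(0,1/3]$, and for $h<\delta$ let
\[
S_h=\frac1h\int_\delta^{1-2\delta}\int_u^{u+h}\one\{\cZ^u_t>0\}\,dt\,du.
\]
For $W$, Lemma~\ref{lem:sign} shows that $S_h$ has mean $(1-3\delta)\Theta/(1+\Theta)$. Its variance is at most $2h$, because the inner integrals for $u$ and $u'$ are independent when $|u-u'|>h$. Hence $S_h$ converges to its mean in probability. By Proposition~\ref{prop:path}(ii), the same limit holds for $\wh W$. We now use~\eqref{eq:inv} and let $\delta\to0$.

If $\varsigma$ is a multiple of Lebesgue measure, then $\psi(\lambda,\lambda')=c\int_0^1(v\lambda+(1-v)\lambda')^\alpha dv$ for some $c>0$. Thus $\lambda_1=\lambda_2$ and $c\lambda_1^\alpha=\alpha+1$. It follows that $\Theta=\alpha-1$.
\end{proof}

\section{Joint convergence of the trees}\label{sec:trees}

\subsection{The dual trees}

The right side of~\eqref{eq:height} is the height function of the forest whose \L ukasiewicz path is $Y$. We will use the following result of Duquesne and Le Gall \cite[Theorems~2.3.1 and~2.3.2, Corollary~2.5.1]{dlg}.

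\begin{theorem}\label{thm:dlg}
For the free walk, $(a_n^{-1}Y_{\lfloor nt\rfloor},\,n^{1/\alpha-1}H_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to $(\cY,\cH)$. Here $\cH$ is the height process of $\cY$, which is continuous and adapted to $\cY$.
\end{theorem}

For $s<t$, write $\cH^s_t$ for the height at time $t-s$ of the process $\cY_{s+\cdot}-\cY_s$. It is a measurable function of the increments on $[s,t]$. By Proposition~\ref{prop:path}(ii), applying this function to $\wh\cY$ defines a variable $\wh\cH^s_t$ whenever $0<s<t<1$.

\begin{proposition}\label{prop:dual}
As $s\downarrow0$, the variables $\wh\cH^s_t$ converge in probability to the values $\wh\cH_t$ of a continuous process on $[0,1]$, which we call the height process of $\wh\cY$. For the maps $G_n$, the pair $(W_n,(n^{1/\alpha-1}H_{\lfloor nt\rfloor})_{t\in[0,1]})$ converges in law to $(\wh W,\wh\cH)$.
\end{proposition}

\begin{proof}
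For $m\le k$, let $H^m_k$ be the count~\eqref{eq:height} restricted to $l\ge m$. It is the height function of the path after time $m$, and
\begin{equation}\label{eq:window}
H^m_k=H_k-\min_{m\le l\le k}H_l.
\end{equation}
Set $h_n(t)=n^{1/\alpha-1}H_{\lfloor nt\rfloor}$ and $h_n^s(t)=n^{1/\alpha-1}H^{\lfloor ns\rfloor}_{\lfloor nt\rfloor}$. Call a sequence of processes $C$-tight if it is tight and its subsequential limits are continuous.

\emph{Step 1.} Fix $\delta\in(0,1/3]$ and let $m=\lfloor\delta n\rfloor$. We repeat Step 1 of the proof of Proposition~\ref{prop:path} with $1-\delta$ in place of $1/3$. It realizes the walk conditioned on $A_{n-m}$ as a subpath of the free walk. This subpath lies within the first $Mn$ steps with probability tending to $1$ as $M\to\infty$, uniformly in $n$. By rotation, the same is true of the walk conditioned on $B_{n-m}$. By Theorem~\ref{thm:dlg} and~\eqref{eq:window}, the rescaled height functions of both conditioned walks are $C$-tight.

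By Proposition~\ref{prop:path}(i), it follows for $G_n$ that $h_n$ is $C$-tight on $[0,2/3]$ and that $h_n^\delta$ is $C$-tight on $[\delta,1]$. Since $h_n(0)=0$, for every $\eta>0$ we have
\begin{equation}\label{eq:small}
\lim_{\delta\to0}\limsup_{n\to\infty}\p[h_n(\delta)>\eta]=0.
\end{equation}
By~\eqref{eq:window}, we also have $0\le h_n-h_n^\delta\le h_n(\delta)$ on $[\delta,1]$. Therefore $h_n$ is $C$-tight on $[0,1]$.

\emph{Step 2.} Assume that $W_n\to\wh W$ a.s., and fix $0<s<t<1$ and $\eta>0$. Choose a bounded continuous function $\Phi$ of the increments of the second coordinate on $[s,t]$ such that $\p[|\cH^s_t-\Phi(W)|\ge\eta]\le\eta$. By Theorem~\ref{thm:dlg}, the same bound holds asymptotically for the free walk. Proposition~\ref{prop:path}(ii) then gives
\[
\limsup_{n\to\infty}\p\big[|h_n^s(t)-\Phi(W_n)|\ge\eta\big]+\p\big[|\wh\cH^s_t-\Phi(\wh W)|\ge\eta\big]\le C_{s,t}\,\eta.
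\]
Since $\Phi(W_n)\to\Phi(\wh W)$ a.s.\ and $\eta$ is arbitrary, $h^s_n(t)\to\wh\cH^s_t$ in probability. By~\eqref{eq:small}, the variables $\wh\cH^s_t$ are Cauchy in probability as $s\downarrow0$, and $h_n(t)$ converges in probability to their limit. Together with Step 1, this proves the proposition.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Theorem~\ref{thm:permuton}, Proposition~\ref{prop:dual} and rotation, $(W_n,\mu_n,D_n)$ converges in law to $(\wh W,\mu,D)$, where $\mu$ and $D$ are measurable functions of $\wh W$. The mirror image of $G_n$ is a sample from the transposed model. Its permuton is the reflection $\mu_n^{\mathsf T}$ of $\mu_n$ in the diagonal. Hence $(W_n',\mu_n^{\mathsf T},D_n')$ converges in law to the corresponding triple for the transposed model.

It follows that $(\mu_n,W_n,W_n',D_n,D_n')$ is tight. Let $(\mu,\wh W,\wh W',D,D')$ be a subsequential limit. We apply Theorem~\ref{thm:properties}(i) to both models. It shows that $\wh W$ is a fixed measurable function of $\mu$, and that $\wh W'$ is a fixed measurable function of $\mu^{\mathsf T}$. The whole tuple is therefore a fixed function of $\mu$, so its law does not depend on the subsequence. Finally, by Theorem~\ref{thm:permuton}, each of $\wh W$ and $\wh W'$ determines $\mu$.
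\end{proof}

\begin{thebibliography}{99}

\bibitem{bbfgmp} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun, and A.~Pierrot. Universal limits of substitution-closed permutation classes. \emph{J. Eur. Math. Soc.}, 22, 2020.

\bibitem{bertoin} J.~Bertoin. \emph{L\'evy processes}. Cambridge University Press, 1996.

\bibitem{bolt} E.~Bolthausen. On a functional central limit theorem for random walks conditioned to stay positive. \emph{Ann. Probab.}, 4, 1976.

\bibitem{bbf} N.~Bonichon, M.~Bousquet-M\'elou, and \'E.~Fusy. Baxter permutations and plane bipolar orientations. \emph{S\'em. Lothar. Combin.}, 61A, 2010.

\bibitem{bstrong} J.~Borga. The permuton limit of strong-Baxter and semi-Baxter permutations is the skew Brownian permuton. arXiv:2112.00159.

\bibitem{bskew} J.~Borga. The skew Brownian permuton: a new universality class for random constrained permutations. arXiv:2112.00156.

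\bibitem{bfw} J.~Borga, V.~F\'eray, and P.~Winkler. Permutons. arXiv:2611.12104.

\bibitem{bg} J.~Borga and E.~Gwynne. Reconstructing SLE-decorated Liouville quantum gravity surfaces from random permutons. Preprint.

\bibitem{bhsy} J.~Borga, N.~Holden, X.~Sun, and P.~Yu. Baxter permuton and Liouville quantum gravity. arXiv:2203.12176.

\bibitem{bm} J.~Borga and M.~Maazoun. Scaling and local limits of Baxter permutations and bipolar orientations through coalescent-walk processes. \emph{Ann. Probab.}, 50, 2022.

\bibitem{bc} T.~Budd and N.~Curien. Geometry of infinite planar maps with high degrees. \emph{Electron. J. Probab.}, 22, 2017.

\bibitem{doney} R.~A. Doney. Conditional limit theorems for asymptotically stable random walks. \emph{Z. Wahrsch. Verw. Gebiete}, 70, 1985.

\bibitem{dlg} T.~Duquesne and J.-F. Le~Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque}, 281, 2002.

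\bibitem{ghs} E.~Gwynne, N.~Holden, and X.~Sun. Joint scaling limit of a bipolar-oriented triangulation and its dual in the peanosphere sense. arXiv:1603.01194.

\bibitem{km} K.~Kavvadias and J.~Miller. Bipolar oriented random planar maps with large faces and exotic $\mathrm{SLE}_\kappa(\rho)$ processes. arXiv:2202.02289.

\bibitem{km2} K.~Kavvadias and J.~Miller. $\mathrm{SLE}_\kappa(\rho)$ processes in the light cone regime on Liouville quantum gravity. Preprint.

\bibitem{kmsw} R.~Kenyon, J.~Miller, S.~Sheffield, and D.~B. Wilson. Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$. \emph{Ann. Probab.}, 47, 2019.

\bibitem{legall} J.-F. Le~Gall. Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles. In \emph{S\'eminaire de Probabilit\'es XVII}. Springer, 1983.

\bibitem{lgm} J.-F. Le~Gall and G.~Miermont. Scaling limits of random planar maps with large faces. \emph{Ann. Probab.}, 39, 2011.

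\bibitem{rg} S.~Resnick and P.~Greenwood. A bivariate stable characterization and domains of attraction. \emph{J. Multivariate Anal.}, 9, 1979.

\bibitem{tp} R.~Tamassia and F.~P. Preparata. Dynamic maintenance of planar digraphs, with applications. \emph{Algorithmica}, 5, 1990.

\end{thebibliography}

\end{document}
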